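# A short proof of Viterbo's non-convex Mather theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viterbo proved that generalized differentials of the homogenization $\overline H$ of a Hamiltonian on $T^*T^n$ are rotation vectors of long orbits and of invariant measures, with the action predicted by $\overline H$. We derive both statements, the first in a stronger form, from one lemma on generating functions. Its proof is a cup product followed by a flow. We use no graph selectors, no convergence theory for subdifferentials, no Floer homology and no sheaves.

## 1. The theorem

Let $H(t,q,p)$ be a compactly supported $C^2$ function on $\mathbb R/\mathbb Z\times T^*T^n$. Let $\Phi^t$ be the flow of $\dot q=\partial_pH$, $\dot p=-\partial_qH$ on the cover $\mathbb R^n\times\mathbb R^n$. The *rotation vector* and the *average action* of an orbit defined on $[0,k]$ are the time averages along it of
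$$\partial_pH\qquad\text{and}\qquad \langle p,\partial_pH\rangle-H .$$
An *invariant measure* is a compactly supported probability measure on $\mathbb R/\mathbb Z\times T^*T^n$ that is invariant under the flow of $\partial_t+X_H$. Its rotation vector and average action are the integrals of the same two functions.

Let $\overline H:\mathbb R^n\to\mathbb R$ be the symplectic homogenization of $H$ [V23], whose definition is recalled in §2. It is Lipschitz and compactly supported. Its Clarke differential $\partial_C\overline H(p_*)$ is the convex hull of the limits of gradients $\nabla\overline H(p)$, as $p\to p_*$ through points of differentiability [C, Theorem 2.5.1].

(Co)homology is singular, with coefficients in a fixed field. Given $p_*,\alpha\in\mathbb R^n$, put
$$f(P)=\overline H(P)-\overline H(p_*)-\langle\alpha,P-p_*\rangle,\qquad f^a=\{f<a\},\qquad f^a_r=f^a\cap\{|P-p_*|<r\}.$$
By definition [V18, §12.2], $\alpha$ belongs to the *strong differential* $d_s\overline H(p_*)$ if the restriction map
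$$\lim_{\eta\to0}\mathrm H^*(f^{\eta},f^{-\eta})\longrightarrow\lim_{r\to0}\lim_{\eta\to0}\mathrm H^*(f_r^{\eta},f_r^{-\eta})$$
is nonzero. A limit of zero maps is zero, so this implies the following property, which is all we use:

$(*)$ *For every $r>0$ there are $a\le0<b$, arbitrarily close to $0$, such that $\mathrm H^*(f^b,f^a)\to \mathrm H^*(f^b_r,f^a_r)$ is nonzero.*

**Theorem.** *Let $p_*,\alpha\in\mathbb R^n$ and $A_*=\langle p_*,\alpha\rangle-\overline H(p_*)$.*

**(A)** *Suppose that $\alpha\in d_s\overline H(p_*)$, or that $\overline H$ is differentiable at $p_*$ with gradient $\alpha$. Then for every large integer $k$ there is an orbit*
$$\Phi^k(q_k,p_k)=(q_k+k\alpha_k,\;p_k),$$
*of average action $A_k$, such that $(p_k,\alpha_k,A_k)\to(p_*,\alpha,A_*)$.*

**(B)** *If $\alpha\in\partial_C\overline H(p_*)$, there is an invariant measure with rotation vector $\alpha$ and average action $A_*$.*

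This contains the main theorem of [V18], Theorem 3.1. There, (A) is stated for strong differentials and for infinitely many $k$, with no information on the initial and final momenta.

### Previous proofs

Part (B) is due to Viterbo [V18]. Vichery [Vic] proved it for the cotangent bundle of any closed manifold. Bisgaard [B] proved a Floer-theoretic version for autonomous Hamiltonians on Liouville manifolds. We treat only the torus.

Viterbo and Vichery write $\overline H$ as a limit of minimax selectors. They show that Clarke differentials of selectors are convex combinations of rotation vectors. They then pass to the limit with a stability theorem for subdifferentials, due to Ioffe and Jourani or coming from sheaf theory.

A selector by itself only yields convex combinations. For example, take $S(q,P)=\cos2q+P\cos q$ with $|P|<1$. The selector $\max_qS=1+|P|$ has a strict minimum at $0$, yet $\partial_PS=\pm1$ wherever $\partial_qS=0$ and $S>0$.

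To obtain the individual orbits in (A), Viterbo strengthens the homogenization theorem to convergence of filtered Floer homology [V18, §§7–9]. This reopens the proof of that theorem, with its explicit generating functions and its gluing of families of cycles. A later possible route is to combine the semicontinuity of $\gamma$-supports [V22] with their identification as microsupports [GV, AGHIV]. That route rests on sheaf quantization.

### What is new

The contribution is the proof. The one substantial result we quote is the existence of $\overline H$ as a $\gamma$-limit, which is needed to state the theorem. We use only its statement.

Lemma 2 passes directly from this limit to individual orbits. It is local and quantitative, so it applies to ordinary gradients as well as to strong differentials. This makes (B) a short corollary of (A).

Multiplying by a class of small filtration level is the idea behind the Kislev–Shelukhin barcode inequality [KS]; here it is an ordinary cup product. The flow argument is a variant of the quantitative deformation lemma [W, Lemma 2.3]. The final averaging step is that of Krylov and Bogolyubov, as in [Vic, V18].

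## 2. The definition of $\overline H$

We take $H$ smooth until §4.3. Let $\mathbb S^n=\mathbb R^n\cup\{\infty\}$, and let $\mu$ and $\mu_T$ be the orientation classes of $\mathbb S^n$ and $T^n$.

A smooth function $S(q,P,\xi)$ on $X=T^n\times\mathbb S^n\times\mathbb R^N$ is *quadratic at infinity* if $\partial_\xi(S-\beta)$ is bounded for some nondegenerate quadratic form $\beta(\xi)$. Put $D=\{S<-C\}$, where $C$ is large; increasing $C$ changes none of the groups below. Then $\mathrm H^*(X,D)$ is a free $\mathrm H^*(T^n\times\mathbb S^n)$-module on a Thom class $\theta$.

For a continuous function $u(P)$ on $\mathbb S^n$, set
$$
\begin{aligned}
c_-(S-u)&=\inf\{c:\ \theta\ne0\text{ in }\mathrm H^*(\{S-u<c\},D)\},\\
c_+(S-u)&=\inf\{c:\ \mu\,\mu_T\,\theta\ne0\text{ in }\mathrm H^*(\{S-u<c\},D)\}.
\end{aligned}
$$
For smooth $u$ these are the usual spectral invariants of $S-u$. They are clearly 1-Lipschitz in $u$ for the uniform norm.

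We recall three published facts; [V23] presents them in these conventions.

**Generating functions** [S]. Let $\psi$ be a compactly supported Hamiltonian diffeomorphism of $T^*T^n$, with lift $(q,p)\mapsto(Q,P)$. There is a function $S$, quadratic at infinity, such that $(q,P,\partial_qS,\partial_PS)$ maps the regular level $\{\partial_\xi S=0\}$ diffeomorphically onto the graph
$$\{(q,\;P,\;p-P,\;Q-q)\},$$
extended by the zero section over $P=\infty$. We normalize $S$ to vanish at the points of $\{\partial_\xi S=0\}$ over $P=\infty$.

**The norm $\gamma$** [V92]. The number $\gamma(\psi)=c_+(S)-c_-(S)$ depends only on $\psi$ and defines a conjugation-invariant norm. Time-one maps satisfy
$$\gamma(\varphi_G^{-1}\varphi_{G'})\le2\|G-G'\|_\infty .\tag{1}$$
Moreover $c_-(S)\le0\le c_+(S)$. The first inequality follows by restricting to a fibre $\mathbb R^N$ over $P=\infty$, where $0$ is the only critical value. The second follows in the same way from the duality $c_+(S)=-c_-(-S)$.

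**Homogenization** [V23, Main theorem]. Let $\varphi_k$ be the time-one map of $H_k(t,q,p)=H(kt,kq,p)$. The $H_k$ converge for $\gamma$ to a compactly supported Lipschitz function of $p$, and this limit is by definition $\overline H$. Thus, if smooth functions $g_k(p)$ supported in a fixed ball converge uniformly to $\overline H$, then $\gamma(\varphi_{g_k}^{-1}\varphi_k)\to0$.

Let $S_k$ be a normalized generating function of $\varphi_k$. Since $\varphi_{g_k}^{-1}(Q,P)=(Q-\nabla g_k(P),P)$, the function $S_k-g_k(P)$ is a normalized generating function of $\varphi_{g_k}^{-1}\varphi_k$. Hence $|c_\pm(S_k-g_k)|\le\gamma(\varphi_{g_k}^{-1}\varphi_k)$, and so
$$c_\pm(S_k-\overline H)\longrightarrow0.\tag{2}$$

Call a point with $P\neq\infty$ *fibre-critical* for $S$ if $\partial_qS=0$ and $\partial_\xi S=0$ there. We have the usual dictionary.

$(**)$ *A fibre-critical point of $S_k$ gives an orbit of $H$ on $[0,k]$ with $p(0)=p(k)=P$, rotation vector $\partial_PS_k$ and average action $\langle P,\partial_PS_k\rangle-S_k$.*

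Indeed, let $A$ be the action of the time-one orbit of $H_k$ from $(q,p)$ to $(Q,P)$. The first variation formula gives $dA=P\,dQ-p\,dq$. So on the graph, the functions $\langle P,Q-q\rangle-A$ and $S_k$ have the same differential $(p-P)\,dq+(Q-q)\,dP$. Both vanish at infinity, so they are equal.

At a fibre-critical point we have $p=P$ and $Q-q=\partial_PS_k$. Finally, an orbit $(q(t),p(t))$ of $H_k$ gives the orbit $(kq(t/k),p(t/k))$ of $H$, whose rotation vector is $Q-q$ and whose average action is $A$. This proves $(**)$.

## 3. The key lemma

For open subsets $O,O'$ of a space, the pair $(O,O')$ means $(O,O\cap O')$. By excision, $\mathrm H^*(O,O')=\mathrm H^*(O\cup O',O')$. Cup products take the form
$$\mathrm H^*(O_1,O_1')\otimes \mathrm H^*(O_2,O_2')\to \mathrm H^*(O_1\cap O_2,\;O_1'\cup O_2').$$

We first record a form of the familiar fact that maps of nonzero degree are injective in cohomology.

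**Lemma 1.** *Let $\pi:Y\to\mathbb S^n$ be continuous, let $D\subset Y$ be open, and let $\sigma\in \mathrm H^*(Y,D)$ satisfy $\pi^*\mu\smile\sigma\neq0$. If $U\subset V\subset\mathbb S^n$ are open and $0\neq w\in \mathrm H^j(V,U)$, then*
$$\pi^*w\smile\sigma\neq0\quad\text{in }\ \mathrm H^*(\pi^{-1}V,\;\pi^{-1}U\cup D).$$

*Proof.* Choose $z\in \mathrm H_j(V,U)$ with $\langle w,z\rangle=1$. By Poincaré–Lefschetz duality [D, VIII.7.2], $z=\zeta\frown[\mathbb S^n]$ for a Čech class $\zeta\in\check{\mathrm H}^{n-j}(\mathbb S^n\setminus U,\mathbb S^n\setminus V)$. Represent $\zeta$ on an open neighbourhood $(U^\#,V^\#)$ of this compact pair.

The sets $O=U^\#\cap V$ and $O'=V^\#\cup U$ cover $\mathbb S^n$. Thus $\zeta\smile w$ lies in $\mathrm H^n(O,O')=\mathrm H^n(\mathbb S^n,O')$, and $\langle w,z\rangle=1$ says that its image in $\mathrm H^n(\mathbb S^n)$ is $\pm\mu$. Therefore $\pi^*\zeta\smile(\pi^*w\smile\sigma)$ has image $\pm\pi^*\mu\smile\sigma\ne0$ in $\mathrm H^*(Y,D)$. ∎

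Now let $S$ be any function quadratic at infinity, and let $u$ be continuous on $\mathbb S^n$. Fix $p_*,\alpha\in\mathbb R^n$. For $P\ne\infty$ put
$$\ell(P)=u(p_*)+\langle\alpha,P-p_*\rangle,\qquad f=u-\ell,\qquad F=S-\ell .$$
Define $f^a_r\subset\mathbb R^n$ as before, and let $F^a_r=\{F<a,\ |P-p_*|<r\}\subset X$.

**Lemma 2.** *Let $a<b$ and $0<r<R$. Suppose that $|c_\pm(S-u)|<\varepsilon$ and that the restriction*
$$\mathrm H^*(f_R^{b+\varepsilon},f_R^{a+\varepsilon})\longrightarrow \mathrm H^*(f_r^{b-\varepsilon},f_r^{a-\varepsilon})$$
*is nonzero. Then $S$ has a fibre-critical point with*
$$|P-p_*|\le R,\qquad a\le F\le b,\qquad|\partial_PS-\alpha|\le\frac{b-a}{R-r}.$$

*Proof.* We study the inclusion $\iota:(F^b_r,F^a_r)\to(F^b_R,F^a_R)$.

**Step 1: $\iota^*\neq0$.** Let $\pi:X\to\mathbb S^n$ be the projection, and put $X_\pm=\{S-u<\pm\varepsilon\}$. Take $C$ so large that $D\subset X_-$ and that $F<a$ on $D\cap\{|P-p_*|<r\}$.

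Since $c_->-\varepsilon$, the class $\theta$ vanishes on $(X_-,D)$, and hence so does $\mu_T\theta$. By the exact sequence of a triple, $\mu_T\theta$ is the restriction of a class $\sigma\in \mathrm H^*(X,X_-)$. Since $c_+<\varepsilon$, the class $\pi^*\mu\smile\sigma$ is nonzero on $(X_+,D)$.

Write $(V,U)=(f_r^{b-\varepsilon},f_r^{a-\varepsilon})$ and $(V',U')=(f_R^{b+\varepsilon},f_R^{a+\varepsilon})$. We have $F<f+\varepsilon$ on $X_+$, and $f\le F+\varepsilon$ outside $X_-$. This gives inclusions of pairs
$$
(X_+\cap\pi^{-1}V,\ \pi^{-1}U\cup D)\ \subset\ (F^b_r,F^a_r)\ \overset{\iota}{\subset}\ (F^b_R,F^a_R)\ \subset\ (\pi^{-1}V'\cup X_-,\ \pi^{-1}U'\cup X_-).
$$
Choose $w\in \mathrm H^j(V',U')$ with nonzero restriction to $(V,U)$. By excision, $\pi^*w\smile\sigma$ is a class on the last pair. By Lemma 1 with $Y=X_+$, its restriction to the first pair is nonzero. Hence $\iota^*\ne0$.

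**Step 2: if the required point does not exist, then $\iota^*=0$.** Put
$$\lambda=\frac{b-a}{R-r},\qquad W=\{|P-p_*|\le R,\ a\le F\le b\}.$$
By assumption, the three open sets
$$\{\nabla_{q,\xi}F\ne0\},\qquad\{|\nabla_PF|>\lambda\},\qquad\text{the complement of }W$$
cover $T^n\times\mathbb R^n\times\mathbb R^N$. On them take, respectively, the vector fields
$$-\frac{\nabla_{q,\xi}F}{|\nabla_{q,\xi}F|^2},\qquad-\frac{\nabla_PF}{|\nabla_PF|^2},\qquad0,$$
and glue these with a partition of unity.

The resulting field $v$ satisfies $dF(v)\le0$ everywhere and $dF(v)=-1$ on $W$. Its $P$-component has norm at most $1/\lambda$. Its $\xi$-component has norm at most $1$ for large $|\xi|$, because $S$ is quadratic at infinity. So $v$ is complete.

Follow $v$ for time $b-a$. Along the way $F$ does not increase, and $P$ moves by at most $(b-a)/\lambda=R-r$. So the flow is a homotopy of maps of pairs $(F^b_r,F^a_r)\to(F^b_R,F^a_R)$, starting at $\iota$.

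A trajectory starting in $F^b_r$ stays in $W$ as long as $F\geq a$, and there $F$ decreases at unit speed. So the final map sends all of $F^b_r$ into $F^a_R$. Hence $\iota^*=0$, contradicting Step 1. ∎

## 4. Proof of the theorem

### 4.1. Orbits

Take $u=\overline H$ and fix $\delta\in(0,1)$. We claim that there are $r\in(0,\delta]$ and $a\le0<b$, with $b-a\le\delta r$, such that
$$\mathrm H_*(f^b_r,f^a_r)\longrightarrow \mathrm H_*(f^b_{2r},f^a_{2r})\quad\text{is nonzero.}\tag{3}$$

* If $\alpha\in d_s\overline H(p_*)$, take $r=\delta$ and choose $a,b$ by $(*)$. Over a field, cohomology is dual to homology. So the map from $\mathrm H_*(f^b_r,f^a_r)$ to $\mathrm H_*(f^b,f^a)$ is nonzero, and it factors through (3).
* If $\alpha=\nabla\overline H(p_*)$, then $f(P)=o(|P-p_*|)$. Choose $r\le\delta$ such that $|f|<\delta r/2$ for $|P-p_*|<2r$, and put $b=-a=\delta r/2$. Both pairs in (3) are then of the form $(\text{ball},\emptyset)$.

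Take a relative cycle with nonzero image in (3). The cycle and its boundary have compact supports, so it is a relative cycle of $(f_r^{b-2\varepsilon},f_r^{a-2\varepsilon})$ for some $\varepsilon\in(0,\delta]$. Thus the topological hypothesis of Lemma 2 holds with $R=2r$ and levels $a-\varepsilon<b-\varepsilon$.

By (2), the spectral hypothesis holds for $S=S_k$ whenever $k$ is large. Lemma 2 and $(**)$ then give an orbit $\Phi^k(q_k,p_k)=(q_k+k\alpha_k,p_k)$ with
$$|p_k-p_*|\le2\delta,\qquad|\alpha_k-\alpha|\le\delta,\qquad\big|A_k-A_*-\langle p_k,\alpha_k-\alpha\rangle\big|\le2\delta.\tag{4}$$
For the last inequality, note that its left side equals $|F|$ at the fibre-critical point. Letting $\delta$ tend to $0$ slowly as $k\to\infty$ proves (A).

### 4.2. Measures

Let $K=\mathbb R/\mathbb Z\times T^n\times\{|p|\le L\}$, where $L>|p_*|$ is so large that $K$ contains the support of $H$. Then $K$ is invariant. The invariant measures on $K$ form a convex, weak-$*$ compact set. So their pairs (rotation vector, average action) form a compact convex set $\mathcal R\subset\mathbb R^{n+1}$.

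Suppose that $\overline H$ is differentiable at $p$, with $|p|<L$. The orbits given by (A) at $p$ lie in $K$ for large $k$. Let $m_k$ be the uniform probability measure along the $k$-th one. Flowing for time $s$ changes $m_k$ by at most $2|s|/k$ in total variation, so every weak-$*$ limit point of $(m_k)$ is invariant. Therefore
$$\big(\nabla\overline H(p),\ \langle p,\nabla\overline H(p)\rangle-\overline H(p)\big)\in\mathcal R .$$

Let $p\to p_*$. Since $\mathcal R$ is closed, the convex set
$$\big\{\alpha:\ (\alpha,\ \langle p_*,\alpha\rangle-\overline H(p_*))\in\mathcal R\big\}$$
contains all limits of gradients at $p_*$. Hence it contains $\partial_C\overline H(p_*)$, which proves (B).

### 4.3. Hamiltonians of class $C^2$

For such $H$, the function $\overline H$ is defined in [V23] by continuous extension of $H\mapsto\overline H$, and it is still Lipschitz. Only (4) needs a new justification.

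Choose $r,a,b,\varepsilon$ as in §4.1. Take smooth Hamiltonians $G_j\to H$ in $C^1$, with supports in a fixed compact set. After dropping finitely many terms, we may assume that
$$\|G_j-G_1\|_\infty\le\varepsilon/4\quad\text{for all } j,\qquad \|\overline{G_1}-\overline H\|_\infty\le\varepsilon/4 .$$

Let $S_{k,j}$ be the generating function $S_k$ associated with $G_j$. Rescaling preserves the uniform norm. So (1) and the proof of (2) give
$$|c_\pm(S_{k,j}-\overline H)|\le3\varepsilon/4+o(1)\qquad(k\to\infty),$$
uniformly in $j$. Hence, for all large $k$, every $G_j$ has an orbit satisfying (4). Fix $k$ and let $j\to\infty$. By Arzelà–Ascoli, a subsequence of these orbits converges in $T^*T^n$ to an orbit of $H$ satisfying (4). This completes the proof. ∎

## 5. Exact rotation vectors

The same lemma gives the periodic orbits of [V18, Proposition 9.1].

**Corollary.** *If $\alpha\in d_s\overline H(p_*)$, then for every large $k$ there is an orbit $\Phi^k(q_k,p_k)=(q_k+k\alpha,p_k)$, with $A_k\to A_*$. It is periodic in $T^*T^n$ when $k\alpha\in\mathbb Z^n$.*

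Here we do not claim that $p_k\to p_*$.

*Proof.* In §4.1, choose the cycle to be nonzero in $\mathrm H_*(f^b,f^a)$. Then $2r$ can be replaced by any $R>r$, with the same $\varepsilon$ and the same lower bound on $k$.

Fix $k$ and let $R\to\infty$ along a sequence. We obtain orbits with $p(0)=p(k)$ that satisfy the last inequality of (4) and whose rotation vectors tend to $\alpha$. If infinitely many of them are constant, then $\alpha=0$ and we take one of those. Otherwise their momenta are bounded, and we take the limit of a subsequence in $T^*T^n$.

In both cases we get an orbit with rotation vector exactly $\alpha$ and $|A_k-A_*|\le2\delta$. Let $\delta$ tend to $0$ slowly, as before. ∎
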